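# A short proof of the Hodge decomposition for Kato manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perri proved that every Kato manifold satisfies $b_k=\sum_{p+q=k}h^{p,q}$. We give a short proof that does not pass through the computation of the Hodge and Betti numbers. A geometric series turns compactly supported forms on the modified ball into forms on the Kato manifold. Using it, we show directly that every $\bar\partial$-closed form is the leading term of a closed form.

## 1. Introduction

A *Kato manifold* is a compact complex manifold containing a global spherical shell. By Kato [Ka], these are the manifolds obtained as follows. Let $B\subset\mathbb C^n$ be the unit ball. Take a proper modification $\pi:\hat B\to B$ over a finite set $P$, with $\hat B$ smooth, and a holomorphic embedding $\sigma:\overline B\to\hat B$. Then glue the two boundary spheres of $\hat B\setminus\sigma(B)$ by $\sigma\circ\pi$.

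**Theorem** (Perri [Pe, Theorem 1.2]). *The Frölicher spectral sequence of every Kato manifold $X$ degenerates at $E_1$. Equivalently, for all $k$,*
$$b_k(X)=\sum_{p+q=k}h^{p,q}(X).$$

**Previous results.** The equality is classical for compact curves and surfaces [BHPV, IV.2]. For primary Hopf manifolds it follows from their known Hodge numbers [Ma1, IO]. Istrati, Otiman, Pontecorvo and Ruggiero proved it for $k\le2$ on toric Kato manifolds of hyperbolic type [IOPR].

Perri's is the only proof of the general case that I know. It computes both sides of the equality in terms of the modification $Y$ of $\mathbb P^n$ induced by $\pi$.

- For the Hodge numbers, it normalizes $(\pi,\sigma)$ and runs several Mayer–Vietoris sequences. It uses theorems of Andreotti–Grauert and Laufer for the cohomology of a shell. It also uses the bimeromorphic invariance of $h^{p,0}$ and $h^{0,q}$, obtained from weak factorization and a blow-up formula.
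- For the Betti numbers, it uses Kato's deformation of $X$ to a modified Hopf manifold and further Mayer–Vietoris sequences.

**What is new.** The proof below uses none of the ingredients in this list. The new observation concerns the operator
$$T=1-(\sigma\circ\pi)^*$$
on *smooth* forms on $\hat B$. In positive degree it is invertible, and it identifies the forms that descend to $X$ with the compactly supported forms. The theorem then follows from three short lemmas. The argument treats all data $(\pi,\sigma)$ and all $n\ge2$ at once, without the theory of surfaces. Beyond the Schwarz lemma and Cauchy's estimates, it uses only Serre duality and the classical degeneration theorem for $Y$. Both are also used in [Pe].

The proof is Section 3. Section 4, which the theorem does not need, recovers Perri's formula for the individual Hodge numbers.

**Borrowed ideas.** Perri [Pe, §4] inverts $1-(\pi\circ\sigma)^*$ on holomorphic forms on $B$ by a geometric series, and Mall [Ma2] used such operators for Hopf manifolds. The manifold $Y$ appears in [IOPR], and the use of its Hodge theory for this theorem is from [Pe]. The diameter estimate in Lemma 1 is the Landau–Toeplitz form of the Schwarz lemma; see [B+]. No result of [Pe] is assumed.

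## 2. Notation and classical facts

Compact curves are Kähler, so assume $n\ge2$. Write $A^{p,q}$ for smooth $(p,q)$-forms and $A_c^{p,q}$ for those with compact support. Write $F^p$ for the forms all of whose components have holomorphic degree at least $p$.

A *completion* of a $(p,q)$-form $\omega$ is a $d$-closed $(p+q)$-form in $\omega+F^{p+1}$. For example, $d\lambda$ is a completion of $\bar\partial\lambda$. So whether a $\bar\partial$-closed form has a completion depends only on its Dolbeault class. By the construction of the Frölicher spectral sequence, it has one exactly when all the differentials vanish on that class. Hence:

> The spectral sequence degenerates at $E_1$ if and only if every $\bar\partial$-closed form of pure type has a completion.

We use two classical theorems.

**(S) Serre duality** [Se]. On a compact complex $n$-manifold, $h^{p,q}=h^{n-p,n-q}$. On the ball, let $\beta\in A_c^{p,q}(B)$ be $\bar\partial$-closed. Then $\beta\in\bar\partial A_c^{p,q-1}(B)$ in each of the following cases:

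- $q<n$ (for $q=0$ the conclusion means $\beta=0$);
- $q=n$ and $\int_B\beta\wedge\eta=0$ for every holomorphic $(n-p)$-form $\eta$ on $B$.

**(M) Degeneration for Moishezon manifolds** ([DGMS, §5], [MM, Theorem 2.2.18]). The Frölicher spectral sequence of a compact complex manifold bimeromorphic to a projective manifold degenerates at $E_1$.

We apply (M) only to the modification $\pi:Y\to\mathbb P^n$ obtained by replacing $B\subset\mathbb P^n$ with $\hat B$.

## 3. The proof

Put
$$g=\sigma\circ\pi:\hat B\to\hat B,\qquad \gamma=\pi\circ\sigma:B\to B,\qquad T=1-g^*.$$
The operator $T$ preserves types and commutes with $d$ and $\bar\partial$. Let $B_t$ be the ball of radius $t$, and fix $r<1$ with $P\cup\gamma(\overline B)\subset B_r$. For $r\le t<1$ set
$$U_t=\hat B\setminus\sigma(\overline{B_t}),\qquad C_t=\pi^{-1}(B\setminus\overline{B_t}).$$
The shells $C_t$ and $g(C_t)$ are disjoint collars of the two ends of $U_t$. For every such $t$, the manifold $X$ is $U_t$ with these collars identified by $g$. Let $\rho:U_r\to X$ be the quotient map.

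Call a smooth form $u$ on $\hat B$ a *lift* of a form $\omega$ on $X$ if $u=\rho^*\omega$ on some $U_t$. A lift determines $\omega$, and lifting is compatible with $d$ and with the decomposition into types. Every $\omega$ has a lift: cut off $\rho^*\omega$ near $\sigma(\overline{B_r})$ and extend by zero. Moreover,
$$u\text{ is a lift of a form on }X\iff Tu\text{ has compact support},\tag{1}$$
since both conditions say that $u=g^*u$ on some $C_t$.

**Lemma 1.** *For every smooth form $\eta$ of positive degree on $B$, the series $\sum_m(\gamma^*)^m\eta$ converges locally uniformly with all derivatives. The operator $T$ is bijective on $A^{p,q}(\hat B)$ whenever $p+q>0$.*

*Proof.* Let $D_m$ be the diameter of $\gamma^m(B)$. For $z,w\in B$, the map $\zeta\mapsto\gamma^m(\zeta z)-\gamma^m(\zeta w)$ is holomorphic on the unit disc, vanishes at $0$, and has norm at most $D_m$. By the Schwarz lemma, its norm at $\zeta=r$ is at most $rD_m$. Since $\gamma(B)\subset B_r$, this gives $D_{m+1}\le rD_m$, so $D_m\le2r^m$.

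By Cauchy's estimates, each derivative of positive order of $\gamma^m$ is $O(r^m)$ on compact sets. Consider
$$(\gamma^*)^m(f\,dz_I\wedge d\bar z_J)=(f\circ\gamma^m)\;d\gamma^m_I\wedge d\overline{\gamma^m_J}.$$
For $m\ge1$ we have $\gamma^m(B)\subset B_r$, where $f$ and each of its derivatives are bounded. The right side contains at least one differential. So it is $O(r^m)$ on compact sets, as is each of its derivatives. This proves the first claim.

Since $(g^*)^{m+1}=\pi^*(\gamma^*)^m\sigma^*$, the series $\sum_{m\ge0}(g^*)^m u$ converges in the same sense for every $u\in A^{p,q}(\hat B)$ with $p+q>0$. It defines a two-sided inverse of $T$. ∎

**Lemma 2.** *Let $q<n$ and $(p,q)\ne(n,n-1)$. Every $\bar\partial$-closed $\omega\in A^{p,q}(X)$ has a $\bar\partial$-closed lift in $A^{p,q}(\hat B)$.*

*Proof.* Take any lift $u\in A^{p,q}(\hat B)$. Then $\bar\partial u$ vanishes on some $U_t$, so $\bar\partial u=\sigma_*\beta$ for a $\bar\partial$-closed $\beta\in A_c^{p,q+1}(B)$. Here $\sigma_*$ means transport by $\sigma$ followed by extension by zero. It suffices to solve $\beta=\bar\partial\lambda$ with $\lambda\in A_c^{p,q}(B)$, since $u-\sigma_*\lambda$ is then the required lift.

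If $q<n-1$, (S) provides $\lambda$. Suppose $q=n-1$, so that $p<n$. The form $Tu$ has compact support by (1), and
$$\bar\partial Tu=T\sigma_*\beta=\sigma_*\beta-\pi^*\beta.$$
For every holomorphic $(n-p)$-form $\eta$ on $B$, Stokes' theorem and a change of variables give
$$0=\int_{\hat B}(\sigma_*\beta-\pi^*\beta)\wedge\pi^*\eta=\int_B\beta\wedge\gamma^*\eta-\int_B\beta\wedge\eta.\tag{2}$$
Iterating, $\int_B\beta\wedge\eta=\int_B\beta\wedge(\gamma^*)^m\eta$ for all $m$. As $n-p>0$, the right side tends to $0$ by Lemma 1. So (S) again provides $\lambda$. ∎

**Lemma 3.** *Let $q<n$. Every $\bar\partial$-closed $\alpha\in A_c^{p,q}(\hat B)$ has a completion with compact support in $\hat B$.*

*Proof.* Extend $\alpha$ by zero to $Y$. By (M), it has a completion $\xi$ on $Y$. Choose $\chi\in C_c^\infty(\hat B)$ equal to $1$ near $\operatorname{supp}\alpha\cup\pi^{-1}(P)$. Then $\chi\xi\in\alpha+F^{p+1}$, and
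$$d(\chi\xi)=d\chi\wedge(\xi-\alpha)$$
lies in $F^{p+1}$ and vanishes near $\pi^{-1}(P)$. It therefore equals $\pi^*\beta$ for a closed, compactly supported form $\beta\in F^{p+1}$ on $B$.

The components of $\beta$ have types $(p+1,q),(p+2,q-1),\dots$, all with second index less than $n$. The first component is $\bar\partial$-closed, so by (S) it equals $\bar\partial\lambda_1$ with $\lambda_1\in A_c^{p+1,q-1}(B)$. Then $\beta-d\lambda_1$ is closed and lies in $F^{p+2}$. Repeating this step, we get $\beta=d\lambda$ with $\lambda\in F^{p+1}$ compactly supported in $B$. The form $\chi\xi-\pi^*\lambda$ is the required completion. ∎

**Proof of the Theorem.** Let $\omega\in A^{p,q}(X)$ be $\bar\partial$-closed. We must find a completion.

*Case $q=0$.* If $p=0$, then $\omega$ is constant. If $p>0$, Lemma 2 gives a holomorphic lift $u$. By (1), $Tu$ is a compactly supported holomorphic form on the connected noncompact manifold $\hat B$, so $Tu=0$. Lemma 1 gives $u=0$, and hence $\omega=0$.

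*Case $p=n$.* Here $\partial\omega=0$, so $\omega$ is already closed.

*Case $q=n$, $p<n$.* By (S) and the first case, $h^{p,n}(X)=h^{n-p,0}(X)=0$. So $\omega=\bar\partial\lambda$, and $d\lambda$ is a completion.

*Case $0<q<n$, $p<n$.* By Lemma 2, $\omega$ has a $\bar\partial$-closed lift $u$. The form $Tu$ is $\bar\partial$-closed and, by (1), compactly supported. By Lemma 3 it has a compactly supported completion $\theta$. Using Lemma 1, put
$$v=T^{-1}\theta.$$
Since $T^{-1}$ commutes with $d$ and preserves types, $v$ is a completion of $u$. Since $Tv=\theta$ has compact support, (1) shows that $v$ is a lift of a form on $X$. That form is a completion of $\omega$. ∎

## 4. Complement: the Hodge numbers

The same operator gives the formula of [Pe, Theorem 5.4].

**Proposition.** *We have $h^{p,q}(X)=1$ for $(p,q)=(0,0),(0,1),(n,n-1),(n,n)$. In all other bidegrees,*
$$h^{p,q}(X)=h^{p,q}(Y)-h^{p,q}(\mathbb P^n).$$

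*Proof.* For $p\ge1$ there are exact sequences of $\bar\partial$-complexes
$$0\to A_c^{p,\bullet}(B)\xrightarrow{\ \sigma_*-\pi^*\ }A_c^{p,\bullet}(\hat B)\to A^{p,\bullet}(X)\to0,$$
$$0\to A_c^{p,\bullet}(B)\xrightarrow{\ (\pi^*,\,-1)\ }A_c^{p,\bullet}(\hat B)\oplus A^{p,\bullet}(\mathbb P^n)\to A^{p,\bullet}(Y)\to0.$$
In the first, $\alpha$ is sent to the form with lift $T^{-1}\alpha$. Exactness follows from (1) and Lemma 1, because the lifts of $0$ are the forms $\sigma_*\beta$, and $T\sigma_*=\sigma_*-\pi^*$. In the second, $(\alpha,\eta)$ is sent to $\alpha+\pi^*\eta$. This map is onto by a cutoff, and $\alpha+\pi^*\eta=0$ forces $\eta$ to have compact support in $B$.

By (S), the left-hand complex has cohomology only in degree $n$. On that cohomology, $\pi^*$ is injective by (S) and Stokes' theorem, since $\int_{\hat B}\pi^*\beta\wedge\pi^*\eta=\int_B\beta\wedge\eta$. If $p<n$, then $\sigma_*-\pi^*$ is injective too, by the argument at (2). That argument used only that $\sigma_*\beta-\pi^*\beta$ is $\bar\partial$ of a compactly supported form.

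For $p\ge1$, $q<n$ and $(p,q)\ne(n,n-1)$, the long exact sequences therefore give
$$H^{p,q}(X)\cong H_c^{p,q}(\hat B),\qquad H^{p,q}(Y)\cong H_c^{p,q}(\hat B)\oplus H^{p,q}(\mathbb P^n).$$
This proves the formula in these bidegrees. Serre duality extends it to all bidegrees except the four listed.

Finally, $h^{0,0}(X)=h^{n,n}(X)=1$. We have seen that $h^{1,0}(X)=0$, and $\pi_1(X)\cong\mathbb Z$ (see [Ka] or [IOPR, §1]). So the Theorem gives $h^{n,n-1}(X)=h^{0,1}(X)=b_1(X)=1$. ∎
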